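\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}
\usepackage[a4paper,twoside,left=3.2cm,right=3cm,top=3.1cm,bottom=2.5cm]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Kl}{Kl}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
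\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\vol}{V_n}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title[Minkowski valuations under an upper volume bound]{The classification of Minkowski valuations\\ under an upper volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$ we determine all continuous and translation invariant Minkowski valuations $\Phi:\K^n\to\K^n$ for which the volume of $\Phi(K)$ stays bounded as $K$ ranges over the convex bodies of unit volume. Unless all images are parallel to a fixed hyperplane, $\Phi(K)$ is a translate of $L+\vol(K)M$, of a linear image of $aK+b(-K)$, or of a generalized projection body of $K$. We assume no lower bound, no homogeneity, and no compatibility with a group of linear maps. This strengthens a theorem of Abardia-Ev\'equoz, Colesanti, and Saor\'in G\'omez, which requires two-sided linear bounds and leaves the $1$-homogeneous operators undetermined. We also classify, for every $n\geq2$ and $q>0$, the operators for which $\vol(\Phi(K))$ is comparable to $\vol(K)^q$, and we show that continuity cannot be omitted.
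\end{abstract}

\maketitle

\section{Introduction}

Many affine isoperimetric inequalities compare the volume of a convex body with the volume of its image under a geometric operator. Let $\K^n$ be the space of convex bodies (non-empty compact convex sets) in $\R^n$ and let $\vol$ be the volume. For the \emph{difference body} $DK=K+(-K)$, the Brunn-Minkowski and the Rogers-Shephard \cite{RS} inequalities give
\begin{equation}\label{RS}\tag{RS}
2^n\vol(K)\leq\vol(DK)\leq\binom{2n}{n}\vol(K),\quad\forall K\in\K^n.
\end{equation}
The \emph{projection body} $\Pi K$ is defined, in terms of its support function and of the surface area measure of $K$, by
$$
h(\Pi K,x)=\frac12\int_{\sfe}|\langle u,x\rangle|\,dS_{n-1}(K,u),\quad x\in\R^n.
$$
The quotient $\vol(\Pi K)/\vol(K)^{n-1}$ is a continuous affine invariant of bodies with interior points, and so it lies between two positive constants (see \cite[Chapter 10]{book}).

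This paper is concerned with the inverse problem of finding all the operators for which some inequality of this kind holds. We consider three conditions.

\begin{definition}
Let $\Phi:\K^n\longrightarrow\K^n$ and let $q>0$. The operator $\Phi$ satisfies the \emph{volume constraint with exponent $q$} if, for some $c,C>0$,
\begin{equation}\tag{VC$_q$}
c\,\vol(K)^q\leq\vol(\Phi(K))\leq C\,\vol(K)^q,\quad\forall K\in\K^n.
\end{equation}
The right-hand inequality alone is the \emph{upper volume constraint} (UVC$_q$). We say that $\Phi$ has \emph{bounded volume} if
\begin{equation}\tag{BV}
\sup\{\vol(\Phi(K))\,:\,K\in\K^n,\ \vol(K)=1\}<\infty.
\end{equation}
\end{definition}

Condition (BV) is the weakest of the three. It follows from any inequality of the form $\vol(\Phi(K))\leq f(\vol(K))$, whatever the real function $f$ is.

Both $D$ and $\Pi$ are \emph{Minkowski valuations}, that is, they satisfy
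$$
\Phi(K)+\Phi(L)=\Phi(K\cup L)+\Phi(K\cap L)
$$
whenever $K$, $L$, and $K\cup L$ belong to $\K^n$. We write $\MVal$ for the set of continuous and translation invariant Minkowski valuations. Ludwig \cite{ludwig02,ludwig05} showed that the multiples of $D$ and of $\Pi$ are singled out in $\MVal$ by their behavior under $\SL(n)$. For characterizations of $D$ which rest on $\GL(n)$-covariance instead of the valuation property, see \cite{GHW,AS}.

Much less is known when no linear group is present. Schneider \cite{schneider74} proved that a Minkowski additive operator which preserves the volume is given, up to translations, by a linear map. The study of $\MVal$ under volume constraints was started by Abardia-Ev\'equoz, Colesanti, and Saor\'in G\'omez. To state their main theorem, we write $K\simeq L$ if $K$ is a translate of $L$.

\begin{teor}[\cite{ACS}]\label{thmA}
Let $n\geq2$ and let $\Phi\in\MVal$ satisfy (VC$_1$). Then either $\Phi(K)\simeq\Phi_1(K)$ for all $K$, where $\Phi_1\in\MVal$ is homogeneous of degree $1$, or $\Phi(K)\simeq L+\vol(K)S$ for all $K$, where $S$ is a segment, $\dim L=n-1$, and $\dim(L+S)=n$.
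\end{teor}

Theorem~\ref{thmA} does not say which operators $\Phi_1$ occur. In a companion paper, the same authors gave a representation formula for those which are even and have symmetric images. In the plane this is a large family, parametrized by a positive function and a bi-Lipschitz bijection of the projective line. They also obtained explicit answers under additional hypotheses.

\begin{teor}[\cite{ACSadd}]\label{thmB}
Let $\Phi\in\MVal$ be homogeneous of degree $1$ and satisfy (VC$_1$). If $n\geq2$ and $\Phi$ is monotonic, then $\Phi(K)=g(DK)$ for some $g\in\GL(n)$. If $n\geq3$ and $\Phi$ is $\SO(n)$-covariant, then $\Phi(K)\simeq aK+b(-K)$ for some $a,b\geq0$.
\end{teor}

\subsection{Results of this paper}
We call $\Phi\in\MVal$ \emph{degenerate} if all its images are parallel to one fixed hyperplane. Such operators satisfy every upper volume bound trivially. We will see in Lemma~\ref{l:basic} that $\Phi$ is non-degenerate if and only if at least one of its images has interior points.

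For $v\in\R^n$ let $S_v=[-v,v]$. By a \emph{segment field} we mean a map $\gamma:\sfe\longrightarrow\R^n$ such that $u\mapsto S_{\gamma(u)}$ is continuous. It defines a \emph{generalized projection body} operator $\Pi_\gamma\in\MVal$, homogeneous of degree $n-1$, through
$$
h(\Pi_\gamma K,x)=\int_{\sfe}|\langle\gamma(u),x\rangle|\,dS_{n-1}(K,u),\quad x\in\R^n.
$$
The segment field $\gamma$ is \emph{admissible} if there is a $C>0$ with
\begin{equation}\label{adm}
|\det(\gamma(u_1),\dots,\gamma(u_n))|\leq C\,|\det(u_1,\dots,u_n)|,\quad\forall u_1,\dots,u_n\in\sfe.
\end{equation}

The following is the main theorem of the paper.

\begin{theorem}\label{main}
Let $n\geq3$ and let $\Phi\in\MVal$ be non-degenerate. Then $\Phi$ satisfies (BV) if and only if one of the following holds:
\begin{enumerate}\itemsep4pt
\item[\emph{(i)}] there are $L,M\in\K^n$ with $\dim(L+M)=n$ such that
$$\Phi(K)\simeq L+\vol(K)M,\quad\forall K\in\K^n;$$
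\item[\emph{(ii)}] there are $g\in\GL(n)$ and $a,b\geq0$ with $a+b>0$ such that
$$\Phi(K)\simeq g\big(aK+b(-K)\big),\quad\forall K\in\K^n;$$
\item[\emph{(iii)}] there is an admissible segment field $\gamma$ such that
$$\Phi(K)\simeq\Pi_\gamma K,\quad\forall K\in\K^n.$$
\end{enumerate}
\end{theorem}

The symbol $\simeq$ hides no further condition. The position of $\Phi(K)$ is fixed by its Steiner point, which can be any continuous and translation invariant valuation $\K^n\longrightarrow\R^n$.

For the exponent $q=1$ and $n\geq 3$, Theorem~\ref{main} improves Theorem~\ref{thmA} in two ways. The lower bound becomes a consequence of the upper one, and the $1$-homogeneous operators are determined without either of the hypotheses of Theorem~\ref{thmB}. In contrast with the planar case, they depend on finitely many parameters only, up to translations.

\begin{theorem}\label{q=1}
Let $n\geq3$ and $\Phi\in\MVal$. The following assertions are equivalent:
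\begin{enumerate}\itemsep2pt
\item[\emph{(a)}] $\Phi$ satisfies (VC$_1$);
\item[\emph{(b)}] $\Phi$ satisfies (UVC$_1$) and some image of $\Phi$ has interior points;
\item[\emph{(c)}] $\Phi$ is as in Theorem~\ref{main}(ii), or as in Theorem~\ref{main}(i) with $\dim L=n-1$ and $\dim M=1$.
\end{enumerate}
\end{theorem}

We also get a characterization of the difference body.

\begin{corollary}\label{corD}
Let $n\geq3$ and let $\Phi\in\MVal$ be non-degenerate, with origin-symmetric images. If $\Phi$ satisfies (BV) and $\Phi(S)\neq\Phi(\{0\})$ for some segment $S$, then there is a $g\in\GL(n)$ such that $\Phi(K)=g(DK)$ for every $K\in\K^n$.
\end{corollary}

For two-sided bounds with an arbitrary exponent, weighted projection bodies appear.

\begin{theorem}\label{twosided}
Let $n\geq3$ and $q>0$. An operator $\Phi\in\MVal$ satisfies (VC$_q$) if and only if one of the following holds:
\begin{enumerate}\itemsep2pt
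\item[\emph{(i)}] $q\in\{1,\dots,n\}$ and $\Phi$ is as in Theorem~\ref{main}(i) with $\dim L=n-q$ and $\dim M=q$;
\item[\emph{(ii)}] $q=1$ and $\Phi$ is as in Theorem~\ref{main}(ii);
\item[\emph{(iii)}] $q=n-1$ and $\Phi(K)\simeq g(\Pi_\gamma K)$ for all $K$, where $g\in\GL(n)$ and $\gamma(u)=\rho(u)u$ with $\rho:\sfe\longrightarrow(0,\infty)$ continuous.
\end{enumerate}
\end{theorem}

The planar operators satisfying (UVC$_q$) or (VC$_q$) are classified in Theorem~\ref{plane}, without the symmetry assumptions of \cite{ACSadd}. The authors of \cite[Section 7]{ACS} leave open whether a translation invariant Minkowski valuation satisfying (VC$_1$) can be discontinuous. Example~\ref{ex:disc} shows that it can, in every dimension $n\geq2$.

\smallskip
From \cite{ACS} we take the idea of testing $\Phi$ on zonotopes, and from \cite{ACSadd} that of studying the map which a $1$-homogeneous operator induces on the space of lines. Both papers make essential use of the lower bound. We replace it by a unique continuation property of non-negative valuations (Proposition~\ref{p:uc}), and we do not use Theorems~\ref{thmA} and~\ref{thmB}. The rigidity in degree one comes from the fact that, for $n\geq3$, an additive operator which keeps the direction of every segment stretches all segments by the same factor (Proposition~\ref{p:weight}). The proof of this fact was suggested by the duality argument of de Leeuw and Mirkil \cite{dLM} for sup-norm estimates between differential operators.

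\smallskip
Section~\ref{s:prel} contains the background material. In Section~\ref{s:tri} we show that (BV) leaves only three possibilities for the degrees of homogeneity which occur in $\Phi$. Degrees $1$ and $n-1$ are treated in Sections~\ref{s:one} and~\ref{s:n-1}. The results stated above and their planar counterpart are proved in Section~\ref{s:proofs}, and Section~\ref{s:ex} collects examples.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Throughout, $n\geq2$. The Grassmannian of $j$-dimensional linear subspaces of $\R^n$ is denoted by $\Gr_j$. \emph{Lines} and \emph{hyperplanes} are the elements of $\Gr_1$ and $\Gr_{n-1}$. For $K\in\K^n$, $\spa K$ is the linear subspace parallel to the affine hull of $K$, and $V_j(K)$ is the $j$-dimensional volume of $K$ if $\dim K\leq j$. Integrals over spheres refer to the spherical Lebesgue measure unless a measure is specified. A function on $\sfe$ is \emph{linear} if it is the restriction of a linear map.

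We need the following local form of the fundamental theorem of projective geometry. It is a special case of \cite[Theorem 3]{shiffman}; see also \cite[Theorem 5.6]{AAS}.

\begin{theorem}[\cite{shiffman}]\label{t:ftpg}
Let $n\geq3$, let $U\subset\Gr_1$ be non-empty, open, and connected, and let $A:U\longrightarrow\Gr_1$ be continuous and injective. Assume that, for each $G\in\Gr_2$, the lines $A(\ell)$ with $\ell\in U$ and $\ell\subset G$ lie in a common $2$-dimensional subspace. Then there is a $g\in\GL(n)$ with $A(\ell)=g\ell$ for all $\ell\in U$.
\end{theorem}

\subsection{Convex bodies}
Our general reference is \cite{book}. We denote by $h(K,\cdot)$ the support function of $K$, by $w(K,u)=h(K,u)+h(K,-u)$ its width function, and by $F(K,u)$ its face with outer normal $u$. All three are Minkowski additive in $K$. So is the Steiner point $s(K)$, which is continuous and belongs to $K$. A body $K$ is a \emph{summand} of $L$ if $K+K'=L$ for some $K'\in\K^n$. A \emph{zonotope} is a finite sum of segments. A polytope is a zonotope if and only if all its $2$-dimensional faces are centrally symmetric \cite[Section 3.5]{book}.

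For an even continuous function $\rho$ on $\sfe$, let
$$
\CC\rho(x)=\int_{\sfe}|\langle x,v\rangle|\rho(v)\,dv,\quad x\in\R^n.
$$
The distributional Hessian of $|\langle\cdot,v\rangle|$ is $2\,v\otimes v$ times the Lebesgue measure on $v^\perp$. Integrating in $v$, one obtains the well-known fact that $\CC\rho$ is of class $C^2$ on $\R^n\setminus\{0\}$, with Hessian at $u\in\sfe$ equal to
\begin{equation}\label{hess}
Q_\rho(u)=2\int_{\sfe\cap u^\perp}v\otimes v\,\rho(v)\,dv.
\end{equation}
Thus $\CC\rho$ is a support function if and only if $Q_\rho(u)$ is positive semidefinite for every $u$. If $\rho_0>0$ is the constant for which $\CC\rho_0$ is the Euclidean norm, then $Q_{\rho_0}(u)$ is the orthogonal projection onto $u^\perp$. For every continuous and Minkowski additive $\psi:\K^n\longrightarrow\R$,
\begin{equation}\label{genzon}
h(K,\cdot)=\CC\rho\quad\Longrightarrow\quad\psi(K)=\int_{\sfe}\psi(S_v)\rho(v)\,dv.
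\end{equation}
This follows by approximation with zonotopes if $\rho\geq0$, and in general by splitting $\rho$ into its positive and negative parts.

Let $\M$ be the cone of finitely supported non-negative measures $\nu$ on $\sfe$ with $\int u\,d\nu(u)=0$. By Minkowski's existence theorem, the elements of $\M$ whose support spans $\R^n$ are the surface area measures of the $n$-dimensional polytopes.

\begin{lemma}\label{l:linear}
Let $f:\sfe\longrightarrow\R$ be any function such that $\int f\,dS_{n-1}(P,\cdot)=0$ for every $n$-dimensional polytope $P$. Then $f$ is linear.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis, $\nu_0=2\sum_i(\delta_{e_i}+\delta_{-e_i})$, and $u\in\sfe$. Both $\nu_0$ and $\nu_0+\delta_u-\sum_i\langle u,e_i\rangle\delta_{e_i}$ are surface area measures of $n$-dimensional polytopes. Hence $f(u)=\sum_i\langle u,e_i\rangle f(e_i)$.
\end{proof}

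\subsection{Real-valued valuations}
Let $\Val$ be the space of continuous and translation invariant valuations $\K^n\longrightarrow\R$. The subsets of $\Val$ and $\MVal$ formed by the $j$-homogeneous elements are $\Val_j$ and $\MVal_j$. We gather the classical results that we use; see also \cite[Sections 6.3 and 6.4]{book}.

\begin{theorem}\label{t:val}
The following statements hold.
\begin{enumerate}\itemsep3pt
\item[\emph{(i)}] \emph{(\cite{mcmullen77})} $\Val=\Val_0\oplus\dots\oplus\Val_n$. A valuation $\mu\in\Val_j$ vanishes on bodies of dimension less than $j$. By a theorem of Hadwiger, $\mu(K)=\Kl_\mu(E)V_j(K)$ whenever $K\subset E\in\Gr_j$, where the \emph{Klain function} $\Kl_\mu:\Gr_j\longrightarrow\R$ is continuous.
\item[\emph{(ii)}] \emph{(\cite[Theorem 6.3.6]{book})} For $\mu\in\Val_j$, $j\geq1$, there is a symmetric, continuous map $\overline\mu:(\K^n)^j\longrightarrow\R$, translation invariant and Minkowski additive in each variable, with $\mu(K)=\overline\mu(K,\dots,K)$. If $r$ of the arguments equal $K$ and the others are fixed, the resulting function of $K$ belongs to $\Val_r$.
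\item[\emph{(iii)}] \emph{(\cite{klain})} If $\mu\in\Val_j$ is even and $\Kl_\mu=0$, then $\mu=0$.
\item[\emph{(iv)}] \emph{(\cite{klain,schneider96,SS})} If $j\leq n-1$ and $\mu\in\Val_j$ vanishes on all bodies of dimension $j+1$, then $\mu=0$.
\item[\emph{(v)}] \emph{(\cite{mcmullen80})} Every $\mu\in\Val_{n-1}$ has the form $\mu(K)=\int\varphi\,dS_{n-1}(K,\cdot)$ with $\varphi$ continuous.
\end{enumerate}
\end{theorem}

In particular, the elements of $\Val_1$ and $\MVal_1$ are Minkowski additive.

\subsection{Minkowski valuations}\label{ss:mval}
We say that $\Phi\in\MVal$ is \emph{normalized} if $s(\Phi(K))=0$ for all $K$. For any $\Phi\in\MVal$, the operator $K\mapsto\Phi(K)-s(\Phi(K))$ is a normalized element of $\MVal$. So it suffices to prove our theorems for normalized operators.

Let $\Phi$ be normalized. By Theorem~\ref{t:val}(i),
\begin{equation}\label{dec}
h(\Phi(K),u)=\sum_{j=0}^nf_j(K,u),\qquad f_j(\cdot,u)\in\Val_j.
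\end{equation}
If $K\subset E\in\Gr_j$ and $V_j(K)=1$, then $f_j(K,\cdot)=\lim_{\lambda\to\infty}\lambda^{-j}h(\Phi(\lambda K),\cdot)$ (cf.~\cite{SS}). This is the support function of a convex body $\Phi_E$ with Steiner point $0$. It depends only on $E$, and it does so continuously. We put
$$
A(E)=\spa\Phi_E,\qquad W_j=\sum_{E\in\Gr_j}A(E),\qquad 0\leq j\leq n.
$$
Since $0\in\Phi_E$, the space $A(E)$ is the linear hull of $\Phi_E$. For a fixed subspace $Y$, the set of all $E\in\Gr_j$ with $A(E)\not\subset Y$ is open.

Let $Z=I_1+\dots+I_m$ be a sum of segments, and write $Z_\sigma=\sum_{i\in\sigma}I_i$ for $\sigma\subset\{1,\dots,m\}$, with $Z_\emptyset=\{0\}$. When $f_j(Z,u)$ is expanded by Theorem~\ref{t:val}(ii), the terms with a repeated segment vanish. Hence $f_j(Z,u)=\sum_{|\sigma|=j}f_j(Z_\sigma,u)$, that is (cf.~\cite{PS,ACS}),
\begin{equation}\label{zon}
\Phi(Z)=\sum_{\sigma\,:\,\dim Z_\sigma=|\sigma|}V_{|\sigma|}(Z_\sigma)\,\Phi_{\spa Z_\sigma}.
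\end{equation}

For $u\in\R^n$ we will often consider the even valuation
$$
\mu_u(K)=w(\Phi(K),u)+w(\Phi(-K),u).
$$
Since $0\in\Phi(K)$, it satisfies
\begin{equation}\label{dom}
0\leq h(\Phi(K),u)\leq\mu_u(K),\quad\forall K\in\K^n.
\end{equation}

\begin{lemma}\label{l:basic}
Let $\Phi\in\MVal$ be normalized and let $0\leq j\leq n$.
\begin{enumerate}
\item[\emph{(i)}] The Klain function of the $j$-homogeneous component of $\mu_u$ vanishes at $E$ if and only if $u\perp A(E)$. This component is zero if and only if $u\perp W_j$.
\item[\emph{(ii)}] $\Phi$ is non-degenerate if and only if $W_0+\dots+W_n=\R^n$, and this happens if and only if some image of $\Phi$ has interior points.
\item[\emph{(iii)}] If $W_i=\{0\}$ for all $i\neq j$, then $\Phi\in\MVal_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component in (i) is even and its Klain function is $E\mapsto2w(\Phi_E,u)$, so Theorem~\ref{t:val}(iii) applies. If some $u\neq0$ is orthogonal to every $W_j$, then $\mu_u=0$ and $\Phi$ is degenerate. Otherwise \eqref{zon} provides a zonotope whose image has interior points. This proves (ii). In (iii), $\mu_u$ is $j$-homogeneous. By \eqref{dom}, the polynomial $\lambda\mapsto h(\Phi(\lambda K),u)$ lies between $0$ and $\lambda^j\mu_u(K)$ on $(0,\infty)$, so it is a multiple of $\lambda^j$.
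\end{proof}

\section{Trichotomy for the degrees of homogeneity}\label{s:tri}

In this section we establish the following reduction.

\begin{theorem}\label{t:tri}
Let $n\geq2$ and let $\Phi\in\MVal$ be normalized, non-degenerate, and satisfy (BV). Then $W_1=\dots=W_{n-1}=\{0\}$, or $\Phi\in\MVal_1$, or $\Phi\in\MVal_{n-1}$.
\end{theorem}

The proof has two ingredients. The first one turns (BV) into a numerical condition. Given a hyperplane $H$, we define the \emph{weight} of a subspace $E$ by
$$
\omega_H(E)=\begin{cases}\dim E&\text{if }E\subset H,\\ \dim E-n&\text{if }E\not\subset H.\end{cases}
$$
Note that $\{0\}$ and $\R^n$ have weight $0$, and that every hyperplane other than $H$ has weight $-1$.

\begin{lemma}\label{l:weights}
Let $\Phi\in\MVal$ be normalized and satisfy (BV). Let $y_1,\dots,y_n$ be a basis of $\R^n$ with $y_i\in\Phi_{E_i}$, where $E_1,\dots,E_n$ are arbitrary, not necessarily distinct, subspaces. Then
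$$
\sum_{i=1}^n\omega_H(E_i)\leq0\quad\text{for every hyperplane }H.
$$
\end{lemma}

\begin{proof}
Let $H=\xi^\perp$ with $\xi\in\sfe$, and let $t\geq1$. In each $E_i$ take an orthonormal basis with at most one vector outside $H$. Multiply the vectors lying in $H$ by $t$ and the remaining one, if any, by $t^{1-n}$. The new vectors span a box in $E_i$ of $(\dim E_i)$-dimensional volume $t^{\omega_H(E_i)}$. Let $Z_t$ be the sum of the $n$ boxes. It is contained in the set
$$
\{x\in\R^n\,:\,\|x\|\leq n^2t,\ |\langle x,\xi\rangle|\leq n^2t^{1-n}\}.
$$
Hence there is an $\varepsilon>0$ with $\vol(\varepsilon Z_t)\leq1$ for all $t\geq1$. Adding a suitable multiple of a cube to $\varepsilon Z_t$, we obtain a zonotope $Z_t'$ of volume $1$. All summands in \eqref{zon} contain the origin, so $\Phi(Z'_t)$ contains $0$ and the points $\varepsilon^{\dim E_i}t^{\omega_H(E_i)}y_i$. Therefore $\vol(\Phi(Z'_t))\geq c\,t^{\sum_i\omega_H(E_i)}$ with $c>0$ independent of $t$. We conclude by letting $t\to\infty$.
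\end{proof}

The second ingredient concerns real-valued valuations. Support theorems for Klain functions, with other vanishing sets and without a sign condition, were proved by Faifman \cite{faifman} by means of harmonic analysis. In our situation, positivity permits an elementary argument.

\begin{proposition}\label{p:uc}
Let $1\leq j\leq n-2$ and let $\mu\in\Val_j$ be non-negative. Assume that there is a non-empty open set $\OO\subset\Gr_{n-1}$ such that $\Kl_\mu(E)=0$ whenever $E\subset H\in\OO$. Then $\Kl_\mu=0$.
\end{proposition}

\begin{proof}
Let $E\in\Gr_j$ and fix $\xi\in\sfe$ with $\xi^\perp\in\OO$. Choose a $(j-1)$-dimensional subspace $J\subset E\cap\xi^\perp$ and a unit cube $P$ in $J$. Then $G=J^\perp$ contains $\xi$, and $\dim G=n-j+1\geq3$. Since $\mu(P)=0$, Theorem~\ref{t:val}(ii) shows that
$$
\psi(K):=\lim_{t\to\infty}t^{1-j}\mu(K+tP)=j\,\overline\mu(K,P,\dots,P)
$$
is continuous, Minkowski additive, and non-negative. For unit vectors $v\in G$ we have $\psi(S_v)=2\Kl_\mu(J+\R v)$. The subspace $J+\R v$ is orthogonal to $\xi-\langle\xi,v\rangle v$. Hence there is an $\varepsilon>0$ such that $\psi(S_v)=0$ for all unit vectors $v\in G$ with $|\langle v,\xi\rangle|<\varepsilon$.

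From now on we work in $G$. Let $\rho(v)=\max\{\varepsilon-|\langle v,\xi\rangle|,0\}$ and let $Z\subset G$ be the body with support function $\CC\rho$. By \eqref{genzon}, $\psi(Z)=0$. As $\dim G\geq3$, for every unit vector $u\in G$ the unit sphere of $G\cap u^\perp$ meets $\xi^\perp$. So $\rho$ is positive on a non-empty open subset of this sphere, and by \eqref{hess} $Q_\rho(u)$ is positive definite on $G\cap u^\perp$. By compactness, $\CC(\rho-\delta\rho_0)$ is a support function for some $\delta>0$. This means that $\delta B$ is a summand of $Z$, where $B$ is the unit ball of $G$. Since $\psi$ is additive and non-negative, $\psi(B)=0$. Now \eqref{genzon}, applied to $B$, gives $\psi(S_v)=0$ for every unit vector $v\in G$. Taking $v\in E\cap G$ we obtain $\Kl_\mu(E)=0$.
\end{proof}

\begin{corollary}\label{c:uc}
Let $\Phi\in\MVal$ be normalized and let $1\leq j\leq n-2$. Let $u\in\R^n$ be orthogonal to $W_0,\dots,W_{j-1}$ but not to $W_j$. Then, for every non-empty open set $\OO\subset\Gr_{n-1}$, there are $H\in\OO$ and $E\in\Gr_j$ with $E\subset H$ and $u\not\perp A(E)$.
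\end{corollary}

\begin{proof}
By Lemma~\ref{l:basic}(i), the components of $\mu_u$ of degree less than $j$ vanish. So the component of degree $j$ equals $\lim_{\lambda\to0^+}\lambda^{-j}\mu_u(\lambda\,\cdot)$ and is non-negative. Its Klain function is not identically zero, and the assertion follows from Proposition~\ref{p:uc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
Let $X=W_0+\dots+W_{n-2}$. For a hyperplane $H$, set
$$
X(H)=\sum_{E\subset H,\ \dim E\leq n-2}A(E),\qquad N(H)=X\cap X(H)^\perp.
$$
Let $y\in\Phi_E$ with $E\subset H$. If $H'$ is close to $H$, then $H'$ contains a subspace $E'$ close to $E$, and $\Phi_{E'}$ contains a point close to $y$. It follows that $\dim X(H)$ is lower semicontinuous, and that $X(H)$ and $N(H)$ are continuous on every open set on which their dimension is constant. Moreover,
\begin{equation}\label{nocommon}
\bigcap_{H\in\OO}N(H)=\{0\}\quad\text{for every non-empty open set }\OO\subset\Gr_{n-1}.
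\end{equation}
Indeed, a non-zero vector $u$ in this intersection belongs to $X$ and is orthogonal to $W_0$. So the least $j$ with $u\not\perp W_j$ satisfies $1\leq j\leq n-2$, and Corollary~\ref{c:uc} gives a contradiction.

All the bases below consist of vectors $y_i\in\Phi_{E_i}$, and we call $\omega_H(E_i)$ the weight of $y_i$. By Lemma~\ref{l:basic}(ii), every linearly independent family of such vectors can be completed to a basis of $\R^n$ of the same kind.

\medskip
\noindent{\bf Case 1.} \emph{The hyperplanes $H$ with $X(H)=X$ are dense in $\Gr_{n-1}$.}

We assume that $W_1,\dots,W_{n-1}$ are not all trivial and prove that $\Phi\in\MVal_{n-1}$. Let $Y=X+W_n$. If $X(H)=X$, then $Y$ is spanned by vectors of non-negative weight with respect to $H$.

Suppose that $Y=\R^n$. The hyperplanes which contain a subspace $E\neq\{0\}$ with $A(E)\neq\{0\}$ form a non-empty open set. So one of them, $H$, satisfies $X(H)=X$. A non-zero vector of $\Phi_E$ has positive weight, and it can be completed to a basis by vectors of non-negative weight. This contradicts Lemma~\ref{l:weights}.

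Hence $Y\neq\R^n$. Since $Y+W_{n-1}=\R^n$, the open set of hyperplanes $H$ with $A(H)\not\subset Y$ is non-empty, and we choose $H$ in it with $X(H)=X$. Take a basis of $Y$ with non-negative weights. Add a vector of $\Phi_H\setminus Y$, which has weight $n-1$. Then add $n-1-\dim Y$ vectors coming from hyperplanes, each of weight at least $-1$, to get a basis of $\R^n$. The total weight is at least $\dim Y$. By Lemma~\ref{l:weights}, $Y=\{0\}$, and Lemma~\ref{l:basic}(iii) gives $\Phi\in\MVal_{n-1}$.

\medskip
\noindent{\bf Case 2.} \emph{There is a non-empty open set $\OO\subset\Gr_{n-1}$ on which $N(H)\neq\{0\}$.}

We prove that $\Phi\in\MVal_1$. Shrinking $\OO$, we may assume that $\dim N(H)=c\geq1$ is constant on $\OO$. Shrinking it further so as to minimize the dimension $r$ of $R:=\sum_{H\in\OO}N(H)$, we may also assume that
\begin{equation}\label{stable}
\sum_{H\in\OO'}N(H)=R\quad\text{for every non-empty open set }\OO'\subset\OO.
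\end{equation}
Let $j$ be the least index for which $W_j$ is not orthogonal to $R$. Since $\{0\}\neq R\subset X$ and $R\perp W_0$, we have $1\leq j\leq n-2$. Put $k=n-j\geq2$.

\medskip
\noindent{\bf Claim 1.} \emph{Every non-empty open set $\OO'\subset\OO$ contains non-empty open sets $\OO_1,\OO_2$ such that
\begin{equation}\label{pair}
\dim\big(N(H_1)+N(H_2)\big)\leq r-k+1,\quad\forall H_1\in\OO_1,\ H_2\in\OO_2.
\end{equation}
Furthermore, $c\leq r-k$.}

Take $u\in R$ with $u\not\perp W_j$. By Corollary~\ref{c:uc} there are $E\subset H\in\OO'$ with $\dim E=j$ and $u\not\perp A(E)$. Choosing a basis of $E^\perp$ close to a normal vector of $H$, we write $E$ as the intersection of $k$ hyperplanes from $\OO'$. These have neighborhoods $\OO_1,\dots,\OO_k\subset\OO'$ such that, for all $H_i\in\OO_i$, the subspace $E'=H_1\cap\dots\cap H_k$ has dimension $j$ and $u\not\perp A(E')$. Each $N(H_i)$ is orthogonal to $A(E')$. Thus $N(H_1)+\dots+N(H_k)$ does not contain $u$ and is a proper subspace of $R$, for every choice of $H_i\in\OO_i$.

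Given $H_1$ and $H_2$, property \eqref{stable} allows us to select $H_3,\dots,H_k$ one after the other so that each of them increases the dimension of the sum. Hence $\dim(N(H_1)+N(H_2))+k-2\leq r-1$, which is \eqref{pair}. In the same way we can select $H_2$ with $N(H_2)\not\subset N(H_1)$, and then \eqref{pair} gives $c+1\leq r-k+1$.

\medskip
\noindent{\bf Claim 2.} \emph{$r=n$, $c=j$, and $W_j=\R^n$.}

Fix $H\in\OO$ and let $m=\dim X\geq r$. Choose a basis $y_1,\dots,y_{m-c}$ of $X(H)$ with $E_i\subset H$ and $\dim E_i\leq n-2$. Complete it to a basis $y_1,\dots,y_m$ of $X$, and then to a basis of $\R^n$. For $i>m$ we have $\dim E_i\geq n-1$, so $\omega_H(E_i)\geq-1$. The vectors $y_i$ with $\dim E_i<j$ lie in $X\cap R^\perp$, which has dimension $m-r$. So at least $r$ of the subspaces $E_1,\dots,E_m$ have dimension at least $j$. By Lemma~\ref{l:weights} and Claim~1,
\begin{align*}
0\geq\sum_{i=1}^n\omega_H(E_i)&\geq\sum_{i=1}^m\dim E_i-cn-(n-m)\\
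&\geq jr-(r-k)n-(n-r)=(k-1)(n-r)\geq0.
\end{align*}
Equality holds throughout. As $k\geq2$, we get $r=m=n$, $c=n-k=j$, and $\dim E_i=j$ for all $i$. The claim follows.

\medskip
\noindent{\bf Claim 3.} \emph{$j=1$.}

By Claim~2, the bound in \eqref{pair} equals $c+1$, and $c+1<n$. We apply Claim~1 to $\OO$, and then once more to one of the two resulting sets. This yields non-empty open sets $\OO_1,\OO_2,\OO_3\subset\OO$ such that $\dim(N(H)+N(H'))\leq c+1$ whenever $H$ and $H'$ are taken from two different ones. By \eqref{stable} we can choose $H_1\in\OO_1$ and $H_2\in\OO_2$ such that $N_1=N(H_1)$ and $N_2=N(H_2)$ are distinct. Then $\dim(N_1+N_2)=c+1$ and $\dim(N_1\cap N_2)=c-1$.

By \eqref{stable} and continuity, the hyperplanes $H\in\OO_3$ with $N(H)\not\subset N_1+N_2$ form a non-empty open set. For such an $H$, the spaces $N(H)\cap N_1$ and $N(H)\cap N_2$ have dimension at least $c-1$. Both lie in $N(H)\cap(N_1+N_2)$, which has dimension at most $c-1$. So they coincide, and they are equal to $N_1\cap N_2$. Thus $N_1\cap N_2\subset N(H)$ for all $H$ in a non-empty open set, and \eqref{nocommon} gives $c=1$. This proves Claim~3.

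\medskip
We now know that $W_1=\R^n$. Suppose that $A(E)\neq\{0\}$ for some $E$ with $\dim E\neq1$. Complete a non-zero vector of $\Phi_E$ to a basis by $n-1$ vectors coming from lines, and let $H$ be a hyperplane containing these lines. Since $\omega_H(E)\geq2-n$, the total weight is at least $1$, against Lemma~\ref{l:weights}. Hence $W_i=\{0\}$ for $i\neq1$, and $\Phi\in\MVal_1$ by Lemma~\ref{l:basic}(iii).
\end{proof}

We end the section by settling the first alternative of Theorem~\ref{t:tri}. The spaces $W_j$ only detect the even part of $\Phi$, so odd components still have to be excluded.

\begin{proposition}\label{p:ends}
Let $n\geq3$ and let $\Phi\in\MVal$ be normalized, with $W_1=\dots=W_{n-1}=\{0\}$. Then $\Phi(K)=L+\vol(K)M$ for all $K\in\K^n$, where $L=\Phi_{\{0\}}$ and $M=\Phi_{\R^n}$.
\end{proposition}

\begin{proof}
Fix $u\in\R^n$ and $1\leq j\leq n-1$. We must show that the component $f=f_j(\cdot,u)$ in \eqref{dec} vanishes. By Lemma~\ref{l:basic}(i), $\mu_u$ is an affine function of the volume. Moreover, $f(K)$ is a linear combination, with fixed coefficients, of the numbers $h(\Phi(iK),u)$, $1\leq i\leq n+1$. So \eqref{dom} gives $|f(K)|\leq C(1+\vol(K))$ for some $C$ and all $K$. Replacing $K$ by $\lambda K$ we get $|f(K)|\leq C(\lambda^{-j}+\lambda^{n-j}\vol(K))$ for all $\lambda>0$, and hence
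\begin{equation}\label{holder}
|f(K)|\leq2C\,\vol(K)^{j/n},\quad\forall K\in\K^n.
\end{equation}
In particular $f$ vanishes on bodies of dimension less than $n$. If $j\leq n-2$, then $f=0$ by Theorem~\ref{t:val}(iv).

Let $j=n-1$ and write $f(K)=\int\varphi\,dS_{n-1}(K,\cdot)$. Since $f$ vanishes on $(n-1)$-dimensional bodies, $\varphi$ is odd. Let $v\in\sfe$ and let $P\subset v^\perp$ be an $(n-1)$-dimensional polytope, with surface area measure $S'(P,\cdot)$ relative to $v^\perp$. Then $f(P+t[0,v])=t\int\varphi\,dS'(P,\cdot)$ for $t>0$. By \eqref{holder} this is $O(t^{(n-1)/n})$ as $t\to\infty$, so the integral is zero. By Lemma~\ref{l:linear}, the $1$-homogeneous extension of $\varphi$ is linear on every hyperplane. As $n\geq3$, any two vectors lie in a hyperplane. So $\varphi$ is linear and $f=0$.
\end{proof}

\section{On valuations of degree one}\label{s:one}

Our goal here is the next result.

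\begin{theorem}\label{t:one}
Let $n\geq3$ and let $\Phi\in\MVal_1$ be normalized, non-degenerate, and satisfy (BV). Then there are $g\in\GL(n)$ and $a,b\geq0$ with $a+b>0$ such that $\Phi(K)\simeq g(aK+b(-K))$ for all $K\in\K^n$.
\end{theorem}

We determine in turn the directions of the images of segments, their lengths, and the images of general bodies.

\begin{proposition}\label{p:dir}
Under the hypotheses of Theorem~\ref{t:one}, there is a $g\in\GL(n)$ such that $A(\ell)\subset g\ell$ for every line $\ell$.
\end{proposition}

\begin{proof}
For a subspace $G$, let $W(G)$ be the sum of the spaces $A(\ell)$ over all lines $\ell\subset G$. If $y_i\in\Phi_{\ell_i}$ form a basis of $\R^n$, then by Lemma~\ref{l:weights} the lines $\ell_i$ do not lie in a hyperplane, so they are independent. Since $W_1=\R^n$, every independent family of such vectors is part of such a basis. Therefore
\begin{equation}\label{dimW}
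\dim W(G)\leq\dim G\quad\text{for every subspace }G.
\end{equation}
In particular $A(\ell)$ is a line for $\ell$ in the open set $U=\{\ell:A(\ell)\neq\{0\}\}$, and $A:U\longrightarrow\Gr_1$ is continuous. We can thus choose non-empty, open, connected sets $U_1,\dots,U_n\subset U$ such that $A(\ell_1),\dots,A(\ell_n)$ are independent whenever $\ell_i\in U_i$. By \eqref{dimW}, if a hyperplane $H$ contains lines $\ell_i\in U_i$, $1\leq i\leq n-1$, then
\begin{equation}\label{WH}
W(H)=A(\ell_1)+\dots+A(\ell_{n-1}).
\end{equation}

We claim that $A$ is injective on $U_1$. Suppose that $A(\ell')=A(\ell'')$ for distinct $\ell',\ell''\in U_1$. Choose $\ell_i\in U_i$, $2\leq i\leq n-1$, such that $\ell',\ell'',\ell_2,\dots,\ell_{n-1}$ are independent. Put $G=\ell_2+\dots+\ell_{n-1}$, $H'=\ell'+G$, and $H''=\ell''+G$. By \eqref{WH}, $W(H')=W(H'')=u^\perp$ for some $u\neq0$. Let $\OO$ be the set of hyperplanes $H\neq H',H''$ such that $H\cap H'$ contains a line of $U_1$ and $H\cap H''$ contains a line of each of $U_2,\dots,U_{n-1}$. This set is open. It is non-empty, because $H'\cap H''=G$, so that every $H\neq H'$ which contains $\ell'$ and is close enough to $H'$ belongs to it; such hyperplanes exist as $n\geq3$. For $H\in\OO$, \eqref{WH} gives $W(H)\subset W(H')+W(H'')=u^\perp$. This contradicts Corollary~\ref{c:uc} with $j=1$, and the claim is proved.

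By \eqref{dimW} and Theorem~\ref{t:ftpg}, there is a $g\in\GL(n)$ with $A(\ell)=g\ell$ for $\ell\in U_1$. If $G\in\Gr_2$ contains one line of $U_1$, then it contains two, and \eqref{dimW} gives $W(G)=gG$. An arbitrary line $\ell$ is the intersection of two such planes $G_1$ and $G_2$. Hence $A(\ell)\subset gG_1\cap gG_2=g\ell$.
\end{proof}

The next two propositions involve no volume constraint. Both are false for $n=2$, as Theorem~\ref{plane}(ii) will show.

\begin{proposition}\label{p:weight}
Let $n\geq3$ and $\Phi\in\MVal_1$. Assume that $\Phi(S_v)=\tau(v)S_v$ for all $v\in\sfe$, where $\tau(v)\geq0$. Then $\tau$ is constant.
\end{proposition}

\begin{proof}
The function $\tau$ is even and continuous. Let $\rho$ be an even continuous function on $\sfe$. If $\CC\rho$ is the support function of a body $K$, then, by \eqref{genzon}, $\CC(\tau\rho)$ is the support function of $\Phi(K)$. So $Q_{\tau\rho}$ is everywhere positive semidefinite whenever $Q_\rho$ is.

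For arbitrary $\rho$, let $\|Q_\rho\|$ be the maximum over $u\in\sfe$ of the operator norm of $Q_\rho(u)$. Since $Q_\rho(u)u=0$, the previous observation applies to the functions $\|Q_\rho\|\rho_0\pm\rho$. Fix orthogonal unit vectors $u_0$ and $x$. We obtain
$$
|\langle Q_{\tau\rho}(u_0)x,x\rangle|\leq\|Q_\rho\|\,\langle Q_{\tau\rho_0}(u_0)x,x\rangle\leq(\max\tau)\,\|Q_\rho\|.
$$
Hence $Q_\rho\mapsto\langle Q_{\tau\rho}(u_0)x,x\rangle$ is a well-defined bounded linear functional on a subspace of the space of continuous maps from $\sfe$ to the symmetric matrices. By the theorems of Hahn-Banach and Riesz, it equals $\int\operatorname{tr}(m(u)Q_\rho(u))\,d\nu(u)$, where $\nu$ is a finite Borel measure on $\sfe$ and $m$ is a bounded Borel map with values in the symmetric matrices. By \eqref{hess}, this reads
\begin{equation}\label{riesz}
\int_{\sfe\cap u_0^\perp}\langle x,v\rangle^2\tau(v)\rho(v)\,dv=\int_{\sfe}\int_{\sfe\cap u^\perp}\langle m(u)v,v\rangle\rho(v)\,dv\,d\nu(u).
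\end{equation}
Both sides vanish for odd $\rho$, so \eqref{riesz} holds for all continuous $\rho$. Each side is the integral of $\rho$ against a finite signed measure. Thus \eqref{riesz} holds for all bounded Borel functions $\rho$.

Now let $\rho$ vanish outside $u_0^\perp$. For $u\neq\pm u_0$, the inner integral on the right-hand side is zero, since $\sfe\cap u^\perp\cap u_0^\perp$ is a null set in $\sfe\cap u^\perp$. With $m_0=\nu(\{u_0\})m(u_0)+\nu(\{-u_0\})m(-u_0)$, it follows that
$$
\langle x,v\rangle^2\tau(v)=\langle m_0v,v\rangle
$$
for almost all, and by continuity for all, $v\in\sfe\cap u_0^\perp$. So the quadratic form $\langle m_0v,v\rangle$ is positive semidefinite on $u_0^\perp$ and vanishes on $u_0^\perp\cap x^\perp$. It is therefore a multiple of $\langle x,v\rangle^2$ on $u_0^\perp$. Hence $\tau$ is constant on $(\sfe\cap u_0^\perp)\setminus x^\perp$, and by continuity on $\sfe\cap u_0^\perp$. Since $n\geq3$, any two unit vectors lie in a common hyperplane, and $\tau$ is constant.
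\end{proof}

\begin{proposition}\label{p:odd}
Let $n\geq3$, $\tau>0$, and let $\Phi\in\MVal_1$ be normalized, with $\Phi(S_v)=\tau S_v$ for all $v\in\sfe$. Then there are $a,b\geq0$ such that $\Phi(K)\simeq aK+b(-K)$ for all $K\in\K^n$.
\end{proposition}

\begin{proof}
We may assume that $\tau=1$. The even operators $K\mapsto\Phi(K)+\Phi(-K)$ and $D$ agree on segments, so they are equal by Theorem~\ref{t:val}(iii). In particular, $\Phi(K)$ is a summand of $DK$ for every $K$.

\medskip
\noindent{\bf Step 1.} \emph{For each $3$-dimensional simplex $\Delta$ there are $a(\Delta),b(\Delta)\geq0$ such that $\Phi(\Delta)\simeq a(\Delta)\Delta+b(\Delta)(-\Delta)$.}

Let $x_1,\dots,x_4$ be the vertices of $\Delta$. Then $D\Delta$ is an affine image of the cuboctahedron, with vertices $p_{ij}=x_i-x_j$, $i\neq j$. For $\{i,j,k,l\}=\{1,2,3,4\}$, its $2$-faces are the triangles $p_{ij}p_{kj}p_{lj}$, the triangles $p_{ij}p_{ik}p_{il}$, and the parallelograms $p_{ij}p_{kj}p_{kl}p_{il}$. The support function of the summand $\Phi(\Delta)$ is linear on the normal cone of $D\Delta$ at $p_{ij}$, say equal to $\langle r_{ij},\cdot\rangle$. So $\Phi(\Delta)$ is the convex hull of the points $r_{ij}$, and along the edges we have
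$$
r_{ij}-r_{kj}=a^j_{ik}(x_i-x_k),\qquad r_{ij}-r_{il}=b^i_{jl}(x_l-x_j)
$$
with non-negative factors. The edge vectors around each $2$-face add up to zero. The triangles of the first kind show that $a^j_{ik}$ depends only on $j$, and the parallelograms show that $a^j_{ik}=a^l_{ik}$. So all $a^j_{ik}$ have a common value $a$. Likewise, all $b^i_{jl}$ have a common value $b$. Since the edge graph is connected, $r_{ij}-(ax_i-bx_j)$ does not depend on $(i,j)$. As $h(a\Delta+b(-\Delta),\cdot)=\langle ax_i-bx_j,\cdot\rangle$ on the normal cone at $p_{ij}$, Step~1 follows.

\medskip
\noindent{\bf Step 2.} \emph{If the triangle $T$ is a face of $\Delta$, then $\Phi(T)\simeq a(\Delta)T+b(\Delta)(-T)$.}

Let $T=\conv\{x_1,x_3,x_4\}=F(\Delta,u)$, and let $z$ be a relative interior point of $[x_1,x_2]$. The triangle $T_0=\conv\{z,x_3,x_4\}$ cuts $\Delta$ into the simplices $\Delta_i=\conv\{x_i,z,x_3,x_4\}$, $i=1,2$. Hence
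$$
\Phi(\Delta)+\Phi(T_0)=\Phi(\Delta_1)+\Phi(\Delta_2).
$$
The faces of $DT_0$ and $D\Delta_2$ with normals $\pm u$ are segments parallel to $[x_3,x_4]$. So the corresponding faces of $\Phi(T_0)$ and $\Phi(\Delta_2)$ are points or segments with this direction. Taking faces with normal $u$ in the last identity, we find
$$
a(\Delta)T+I\simeq a(\Delta_1)T+I'
$$
with $I,I'$ parallel to $[x_3,x_4]$. Comparing widths in the direction of $\spa T$ orthogonal to $[x_3,x_4]$, we get $a(\Delta_1)=a(\Delta)$. The normal $-u$ gives $b(\Delta_1)=b(\Delta)$ in the same way. Now let $z\to x_1$. Then $\Delta_1\to T$, and Step~2 follows by continuity.

\medskip
\noindent{\bf Step 3.} \emph{Conclusion.}

For a triangle $T$, the edge lengths of $aT+b(-T)$ at the outer normals of $T$ and of $-T$ determine $a$ and $b$. By Step~2, each triangle thus carries a well-defined pair $(a,b)$, and two faces of one $3$-dimensional simplex carry the same pair. Any two triangles are joined by a chain in which consecutive members are faces of such a simplex: it suffices to replace their vertices, one at a time, by those of a third triangle in general position. So $(a,b)$ is the same for all triangles. For each $u\in\R^n$, the valuation
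$$
K\mapsto h(\Phi(K),u)-h\big(a(K-s(K))+b(-K+s(K)),u\big)
$$
belongs to $\Val_1$ and vanishes on triangles, since both bodies have Steiner point $0$. By continuity and dissection of polygons it vanishes on all bodies of dimension at most $2$. By Theorem~\ref{t:val}(iv) it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Let $g$ be given by Proposition~\ref{p:dir} and let $\Psi$ be the normalization of $K\mapsto g^{-1}\Phi(K)$. Then $\Psi(S_v)=\tau(v)S_v$ with $\tau\geq0$. By Proposition~\ref{p:weight}, $\tau$ is constant, and it is positive since $W_1=\R^n$. Proposition~\ref{p:odd} applied to $\Psi$ gives the result, with $a+b=\tau$.
\end{proof}

\section{On valuations of degree $n-1$}\label{s:n-1}

This section includes the case $n=2$. For $u\in\R^2$, we denote by $\overline u$ the rotation of $u$ by $\pi/2$.

\begin{theorem}\label{t:n-1}
Let $n\geq2$ and let $\Phi\in\MVal_{n-1}$ be normalized, non-degenerate, and satisfy (BV). Then one of the following holds:
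\begin{enumerate}
\item[\emph{(i)}] $\Phi=\Pi_\gamma$ for an admissible segment field $\gamma$;
\item[\emph{(ii)}] $n=2$ and $\Phi(K)\simeq g(K+\Pi_\gamma K)$ for all $K$, where $g\in\GL(2)$ and $\gamma(u)=\rho(u)\overline u$ with $\rho:\mathbb S^1\longrightarrow[0,\infty)$ continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
We proceed in four steps.

\medskip
\noindent{\bf Step 1.} \emph{Passing to measures.}

If $\dim A(H)\geq2$ for some hyperplane $H$, then two vectors of $\Phi_H$ can be completed to a basis of total weight at least $2(n-1)-(n-2)>0$. By Lemma~\ref{l:weights}, each $\Phi_H$ is therefore a segment or a point.

By Theorem~\ref{t:val}(v), $h(\Phi(K),x)=\int\varphi_x\,dS_{n-1}(K,\cdot)$ with continuous functions $\varphi_x$. For $\nu\in\M$, the function $x\mapsto\int\varphi_x\,d\nu$ is a limit of support functions, as one sees by adding to $\nu$ the surface area measure of a small cube. So it is the support function of a body $\Phi[\nu]$. The map $\nu\mapsto\Phi[\nu]$ is additive and positively homogeneous, and $\Phi[\delta_u+\delta_{-u}]=\Phi_{u^\perp}$. If $\check\nu$ is the reflection of $\nu$ in the origin, then
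\begin{equation}\label{summ}
\Phi[\nu]+\Phi[\check\nu]=\sum_u\nu(\{u\})\,\Phi_{u^\perp}.
\end{equation}
Thus $\Phi[\nu]$ is a summand of a zonotope, and in particular a polytope.

\medskip
\noindent{\bf Step 2.} \emph{The edge lengths of $\Phi[\nu]$.}

For an orthonormal family $\bx=(x_1,\dots,x_k)$, let $F_\bx(K)=F(\cdots F(F(K,x_1),x_2)\cdots,x_k)$. This face is parallel to $\bx^\perp$, and it is Minkowski additive in $K$. Let $k=n-1$, so that $\ell=\bx^\perp$ is a line, and let $e_\bx(\nu)\geq0$ be the length of $F_\bx(\Phi[\nu])$. Then $e_\bx$ is additive and positively homogeneous on $\M$. By \eqref{summ}, $e_\bx(\nu)=0$ if $\nu$ does not charge the set
$$
\Omega_\ell=\{u\in\sfe\,:\,A(u^\perp)=\ell\}.
$$
The set of all $u$ with $A(u^\perp)\not\subset\ell$ is open, symmetric, and, by non-degeneracy, non-empty. So there is a basis $v_1,\dots,v_n$ of unit vectors with $\pm v_i\notin\Omega_\ell$. For each $u\in\sfe$ choose a non-negative measure $\nu_u$ on $\{\pm v_1,\dots,\pm v_n\}$ with $\delta_u+\nu_u\in\M$, and put $\alpha_\bx(u)=e_\bx(\delta_u+\nu_u)$. The function $\alpha_\bx$ is non-negative and vanishes outside $\Omega_\ell$. For $\nu\in\M$ we have $\sum_u\nu(\{u\})(\delta_u+\nu_u)=\nu+\nu'$, where $\nu'\in\M$ does not charge $\Omega_\ell$. Applying $e_\bx$, we obtain
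\begin{equation}\label{edges}
e_\bx(\nu)=\int\alpha_\bx\,d\nu,\quad\forall\nu\in\M.
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{There are a linear map $g$ and a map $\eta:\sfe\longrightarrow\R^n$ such that
\begin{equation}\label{polyform}
\Phi(P)\simeq gP+\sum_uS_{n-1}(P,\{u\})\,S_{\eta(u)}
\end{equation}
for every $n$-dimensional polytope $P$. Here either $g=0$, or else $n=2$, $g\in\GL(2)$, and each $\eta(u)$ is a multiple of $g\overline u$.}

Let $\bz=(x_1,\dots,x_{n-2})$ be orthonormal and let $G=\bz^\perp\in\Gr_2$. For $n=2$, $\bz$ is empty and $F_\bz$ is the identity. The edge of the possibly degenerate polygon $F_\bz(\Phi[\nu])$ with outer normal $y\in\sfe\cap G$ has length $e_{(\bz,y)}(\nu)$. Hence $\sum_ye_{(\bz,y)}(\nu)\,y=0$. For fixed $u$, the number $\alpha_{(\bz,y)}(u)$ can be non-zero only if $A(u^\perp)$ is a line in $G$ and $y$ is one of its two unit normals in $G$. We can therefore define
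$$
B(u)=\sum_{y\in\sfe\cap G}\alpha_{(\bz,y)}(u)\,y.
$$
By \eqref{edges}, $\int B\,d\nu=0$ for all $\nu\in\M$, and by Lemma~\ref{l:linear} $B$ is linear. If $n\geq3$, then $B$ vanishes on the non-empty open set of all $u$ with $A(u^\perp)\not\subset G$, so $B=0$. If $n=2$, then $B$ cannot have rank one. Otherwise $A(u^\perp)$ would be orthogonal to the image of $B$ for a dense set of $u$, and hence for all $u$, against non-degeneracy. Two possibilities remain.

Assume first that $B=0$ for every $\bz$. Then $\alpha_{(\bz,y)}=\alpha_{(\bz,-y)}$, so all polygons $F_\bz(\Phi[\nu])$ are centrally symmetric. Every $2$-dimensional face of $\Phi[\nu]$ has this form. Hence $\Phi[\nu]$ is a zonotope. For each line $\ell$ fix an orthonormal basis $\bx(\ell)$ of $\ell^\perp$. The generating segment of $\Phi[\nu]$ parallel to $\ell$ has length $e_{\bx(\ell)}(\nu)$. For $u\in\Omega_\ell$ choose $\eta(u)\in\ell$ with $2\|\eta(u)\|=\alpha_{\bx(\ell)}(u)$, and let $\eta(u)=0$ if $A(u^\perp)=\{0\}$. Then \eqref{edges} gives \eqref{polyform} with $g=0$.

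Assume now that $n=2$ and $B$ is invertible. For $u\in\mathbb S^1$ and $y=Bu/\|Bu\|$ we have $\alpha_y(u)=\|Bu\|+\alpha_{-y}(u)$. Choose $\eta(u)\perp Bu$ with $2\|\eta(u)\|=\alpha_{-y}(u)$. Let $g=|\det B|\,B^{-T}$, so that $B=|\det g|\,g^{-T}$. The map $g$ takes an edge of unit length with outer normal $u$ to an edge of length $\|Bu\|$ with outer normal $y$. By \eqref{edges}, the two sides of \eqref{polyform} have the same edge lengths at all normals, so they are translates. Finally, $g\overline u\perp Bu$, so $\eta(u)$ is a multiple of $g\overline u$.

\medskip
\noindent{\bf Step 4.} \emph{Continuity and admissibility.}

Fix $x\in\R^n$. In both cases of Step~3, the valuation $K\mapsto w(\Phi(K),x)-w(gK,x)$ belongs to $\Val_{n-1}$, so it is represented by a continuous function on $\sfe$. By \eqref{polyform} and Lemma~\ref{l:linear}, this function differs from $u\mapsto2|\langle\eta(u),x\rangle|$ by a linear one. Hence $u\mapsto h(S_{\eta(u)},x)$ is continuous for every $x$, that is, $\eta$ is a segment field. By approximation, $\Phi(K)\simeq gK+\Pi_\eta K$ for all $K\in\K^n$. If $g\neq0$, we obtain (ii) with $\rho=\|g^{-1}\eta\|$.

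If $g=0$, then $\Phi=\Pi_\eta$, as both operators are normalized. By (BV) and homogeneity, $\vol(\Phi(K))\leq C\,\vol(K)^{n-1}$ for all $K$ with interior points. For independent $u_1,\dots,u_n\in\sfe$ there is a parallelotope $P$ with
\begin{equation}\label{par}
S_{n-1}(P,\cdot)=\sum_{i=1}^n(\delta_{u_i}+\delta_{-u_i}),\qquad\vol(P)^{n-1}=|\det(u_1,\dots,u_n)|.
\end{equation}
Its image contains $\sum_iS_{\eta(u_i)}$, which has volume $2^n|\det(\eta(u_1),\dots,\eta(u_n))|$. This proves \eqref{adm} for independent vectors, and by continuity for all.
\end{proof}

Next we decide which volume constraints the operators $\Pi_\gamma$ satisfy.

\begin{proposition}\label{p:lower}
Let $n\geq2$ and let $\gamma$ be an admissible segment field. Then $\Pi_\gamma$ satisfies (UVC$_{n-1}$). It satisfies (VC$_{n-1}$) if and only if, for some $c>0$,
\begin{equation}\label{admlow}
|\det(\gamma(u_1),\dots,\gamma(u_n))|\geq c\,|\det(u_1,\dots,u_n)|,\quad\forall u_1,\dots,u_n\in\sfe.
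\end{equation}
\end{proposition}

\begin{proof}
By the formula for the volume of a zonotope and approximation,
\begin{equation}\label{volzon}
\vol(\Pi_\gamma K)=\frac{2^n}{n!}\int_{(\sfe)^n}|\det(\gamma(u_1),\dots,\gamma(u_n))|\prod_{i=1}^ndS_{n-1}(K,u_i).
\end{equation}
The projection body corresponds to $\gamma(u)=u/2$ and satisfies (VC$_{n-1}$). So \eqref{adm} gives the upper bound and \eqref{admlow} gives the lower one.

Conversely, assume (VC$_{n-1}$). By Step~1 of the previous proof, $S_{\gamma(u)}+S_{\gamma(-u)}=S_{\sigma(u)}$ for a segment field $\sigma$. The image of the parallelotope in \eqref{par} is $\sum_iS_{\sigma(u_i)}$. Hence $\sigma$ satisfies both \eqref{adm} and \eqref{admlow}. In particular $\sigma$ has no zeros, and $S_{\gamma(u)}=\theta(u)S_{\sigma(u)}$ with $\theta:\sfe\longrightarrow[0,1]$ continuous. It remains to show that $\theta$ is bounded away from zero.

Any two independent unit vectors $u,v$ are outer facet normals of some $n$-dimensional simplex $T$. Every choice of $n$ distinct facet normals of $T$ includes $u$ or $v$. So \eqref{volzon} yields
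$$
c\,\vol(T)^{n-1}\leq\vol(\Pi_\gamma T)\leq\max\{\theta(u),\theta(v)\}\,\vol(\Pi_\sigma T)\leq C\max\{\theta(u),\theta(v)\}\,\vol(T)^{n-1},
$$
with constants independent of $T$. Letting $v\to u$, we get $\theta(u)\geq c/C$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{q=1}, and \ref{twosided}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\Phi$ is normalized. If it satisfies (BV), then Theorem~\ref{t:tri} leaves three alternatives. By Proposition~\ref{p:ends}, Theorem~\ref{t:one}, and Theorem~\ref{t:n-1}, they lead to (i), (ii), and (iii), respectively.

Conversely, (BV) is obvious in case (i), and it follows from Proposition~\ref{p:lower} in case (iii). In case (ii), put $m=\max\{a,b\}$. The body $aK+b(-K)$ contains a translate of $mK$ or of $-mK$, and it lies in a translate of $mDK$. So even (VC$_1$) holds, by \eqref{RS}.
\end{proof}

The exponents are determined by the following observation.

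\begin{lemma}\label{l:exp}
Let $n\geq2$ and $q>0$.
\begin{enumerate}
\item[\emph{(i)}] If $\Phi\in\MVal_j$ is non-degenerate and satisfies (UVC$_q$), then $q=j$.
\item[\emph{(ii)}] Let $\dim(L+M)=n$. Then $t^{-q}\,\vol(L+tM)$ is bounded on $(0,\infty)$ if and only if $\dim M=q$ and $\dim L=n-q$. In this case it is a positive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (UVC$_q$) to the dilates of a body whose image has interior points. In (ii), $\vol(L+tM)$ is a polynomial in $t$. By the positivity criterion for mixed volumes \cite[Theorem 5.1.8]{book}, the coefficient of $t^i$ is positive if $n-\dim L\leq i\leq\dim M$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{q=1}]
Clearly (a) implies (b). If (b) holds, then Theorem~\ref{main} applies. Since $n-1\neq1$, Lemma~\ref{l:exp} excludes case (iii), and it fixes the dimensions in case (i). This gives (c). Finally, (c) implies (a) by Lemma~\ref{l:exp}(ii) and the end of the proof of Theorem~\ref{main}.
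\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
In cases (i) and (iii) of Theorem~\ref{main} we have $\Phi(S)\simeq\Phi(\{0\})$ for every segment $S$, and origin-symmetric translates are equal. So case (ii) occurs. For a triangle $T$, the body $aT+b(-T)$ is centrally symmetric only if $a=b$. Hence $\Phi(K)=ag(DK)$ for all $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twosided}]
The listed operators satisfy (VC$_q$) by Lemma~\ref{l:exp}(ii), Theorem~\ref{q=1}, and Proposition~\ref{p:lower}. Conversely, let $\Phi$ satisfy (VC$_q$). By Theorem~\ref{main}, Lemma~\ref{l:exp}, and Proposition~\ref{p:lower}, we only have to consider the case where $q=n-1$ and $\Phi(K)\simeq\Pi_\gamma K$, with $\gamma$ satisfying \eqref{adm} and \eqref{admlow}.

The values of $\gamma$ span $\R^n$. Completing independent families to bases, we see that unit vectors $u_1,\dots,u_k$ are independent if and only if $\gamma(u_1),\dots,\gamma(u_k)$ are. The cases $k=1,2,3$ show that $\R u\mapsto\R\gamma(u)$ is a well-defined map $\Gr_1\longrightarrow\Gr_1$ which satisfies the hypotheses of Theorem~\ref{t:ftpg}. So $S_{\gamma(u)}=\rho(u)\,gS_u$ with $g\in\GL(n)$ and $\rho$ positive and continuous, which is (iii).
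\end{proof}

We finish with the planar classification. It extends the description in \cite{ACSadd} of the even, $1$-homogeneous operators with origin-symmetric images which satisfy (VC$_1$).

\begin{theorem}\label{plane}
Let $n=2$, $q>0$, and let $\Phi\in\MVal$ be non-degenerate. Then $\Phi$ satisfies (UVC$_q$) if and only if one of the following holds:
\begin{enumerate}\itemsep2pt
\item[\emph{(i)}] $q\in\{1,2\}$ and $\Phi(K)\simeq L+V_2(K)M$ for all $K$, where $\dim L=2-q$, $\dim M=q$, and $\dim(L+M)=2$;
\item[\emph{(ii)}] $q=1$ and $\Phi(K)\simeq g(K+\Pi_\gamma K)$ for all $K$, where $g\in\GL(2)$ and $\gamma(u)=\rho(u)\overline u$ with $\rho:\mathbb S^1\longrightarrow[0,\infty)$ continuous;
\item[\emph{(iii)}] $q=1$ and $\Phi(K)\simeq\Pi_\gamma K$ for all $K$, where $\gamma$ is an admissible segment field.
\end{enumerate}
The operators in (i) and (ii) satisfy (VC$_q$). Those in (iii) do so if and only if \eqref{admlow} holds.
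\end{theorem}

\begin{proof}
For the operators in (i) and (iii), the volume constraints follow from Lemma~\ref{l:exp}(ii) and Proposition~\ref{p:lower}. In (ii) we have $0\in\Pi_\gamma K\subset2(\max\rho)DK$, so \eqref{RS} gives (VC$_1$).

Conversely, let $\Phi$ be normalized and satisfy (UVC$_q$). If $\Phi\in\MVal_1$, then Theorem~\ref{t:n-1} and Lemma~\ref{l:exp}(i) give (ii) or (iii). Otherwise $W_1=\{0\}$, by Theorem~\ref{t:tri}. Put $L=\Phi_{\{0\}}$ and $M=\Phi_{\R^2}$. By \eqref{zon}, $\Phi(Z)=L+V_2(Z)M$ for zonotopes $Z$. So $q$, $L$, and $M$ are as in (i), by Lemmas~\ref{l:basic}(ii) and~\ref{l:exp}(ii). If $q=2$, then $\Phi\in\MVal_2$ by Lemma~\ref{l:basic}(iii), and we are done.

If $q=1$, then $L$ and $M$ are centered segments. By Lemma~\ref{l:basic}(i),
$$
D(\Phi(K))+D(\Phi(-K))=2DL+2V_2(K)DM.
$$
So $\Phi(K)$ is a summand of a parallelogram, and $\Phi(K)=\alpha(K)L+\beta(K)M$ with $0\leq\alpha\leq2$ and $0\leq\beta\leq2V_2$. The functions $\alpha$ and $\beta$ are multiples of widths of $\Phi(K)$, so they belong to $\Val$. The bounds force them to be homogeneous of degrees $0$ and $2$. Hence $\alpha=1$ and $\beta=V_2$.
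\end{proof}

\section{Examples}\label{s:ex}

It is shown in \cite[Section 7]{ACS} that neither the valuation property nor translation invariance follows from the other hypotheses of Theorem~\ref{thmA}. Our first example does the same for continuity.

\begin{example}\label{ex:disc}
Let $n\geq2$, fix $e\in\sfe$, and set
$$
\Phi(K)=DK+D(F(K,e)).
$$
This operator is translation invariant and Minkowski additive. It is a Minkowski valuation, since $(K\cup L)+(K\cap L)=K+L$ whenever $K\cup L$ is convex. From $DK\subset\Phi(K)\subset2DK$ we get (VC$_1$). Now $\Phi$ agrees with $D$ on the dense set of strictly convex bodies, but not on a cube with facet normal $e$. So $\Phi$ is not continuous. As its images are origin-symmetric, translating them cannot make it continuous.
\end{example}

By Theorem~\ref{q=1}, for $n\geq3$ and $q=1$ the upper bound implies the lower one for all non-degenerate operators. This fails for $q=n-1$.

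\begin{example}
Let $\varphi_1,\dots,\varphi_n$ be non-negative continuous functions on $\sfe$, where $\varphi_i$ is supported in a small cap around $e_i$ and $\varphi_i(e_i)>0$. Put $\gamma=\sum_i\varphi_ie_i$. The left-hand side of \eqref{adm} vanishes unless there is one $u_i$ in each cap, and then $|\det(u_1,\dots,u_n)|\geq1/2$. So $\gamma$ is admissible, and $\Pi_\gamma$ is a non-degenerate operator, with boxes as images, which satisfies (UVC$_{n-1}$). Since $\gamma$ has zeros, \eqref{admlow} fails, and so does (VC$_{n-1}$).
\end{example}

The last example explains why Theorem~\ref{plane} is stated for (UVC$_q$) rather than for (BV).

\begin{example}
Let $n=2$, let $\varphi(u)=\langle u,e_1\rangle^3$, and let $\mu(K)=\int\varphi\,dS_1(K,\cdot)$. This is a non-zero odd element of $\Val_1$. For $e\in\mathbb S^1$, the Lipschitz function $\varphi-\varphi(e)\langle\cdot,e\rangle$ vanishes at $\pm e$, so its absolute value is at most $C|\langle\cdot,\overline e\rangle|$, with $C$ independent of $e$. Hence $|\mu(K)|\leq2C\,w(K,e)$. The minimal width of $K$ is at most $\sqrt{2V_2(K)}$, and therefore $\varepsilon|\mu|\leq1+V_2$ for small $\varepsilon>0$. With $B^2$ the unit disc,
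$$
K\mapsto\big(1+\varepsilon\mu(K)+V_2(K)\big)B^2
$$
is then an element of $\MVal$ which satisfies (BV) and has $W_1=\{0\}$, although its component of degree one is not trivial. Thus Proposition~\ref{p:ends} does not extend to the plane.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACSadd}
Judit Abardia-Ev\'equoz, Andrea Colesanti, and Eugenia Saor\'in G\'omez.
\newblock Minkowski additive operators under volume constraints.
\newblock \emph{J. Geom. Anal.}, 28:2422--2455, 2018. arXiv:1702.04237.

\bibitem{ACS}
Judit Abardia-Ev\'equoz, Andrea Colesanti, and Eugenia Saor\'in G\'omez.
\newblock Minkowski valuations under volume constraints.
\newblock \emph{Adv. Math.}, 333:118--158, 2018. arXiv:1602.03438.

\bibitem{AS}
Judit Abardia-Ev\'equoz and Eugenia Saor\'in G\'omez.
\newblock The role of the Rogers-Shephard inequality in the characterization of the difference body.
\newblock \emph{Forum Math.}, 29:1227--1243, 2017.

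\bibitem{AAS}
Shiri Artstein-Avidan and Boaz A. Slomka.
\newblock The fundamental theorems of affine and projective geometry revisited.
\newblock arXiv:1604.01762.

\bibitem{dLM}
Karel de Leeuw and Hazleton Mirkil.
\newblock A priori estimates for differential operators in $L_\infty$ norm.
\newblock \emph{Illinois J. Math.}, 8:112--124, 1964.

\bibitem{faifman}
Dmitry Faifman.
\newblock Quasianalyticity, uncertainty, and integral transforms on higher grassmannians.
\newblock arXiv:2201.11734.

\bibitem{GHW}
Richard J. Gardner, Daniel Hug, and Wolfgang Weil.
\newblock Operations between sets in geometry.
\newblock \emph{J. Eur. Math. Soc.}, 15:2297--2352, 2013.

\bibitem{klain}
Daniel A. Klain.
\newblock Even valuations on convex bodies.
\newblock \emph{Trans. Amer. Math. Soc.}, 352:71--93, 2000.

\bibitem{ludwig02}
Monika Ludwig.
\newblock Projection bodies and valuations.
\newblock \emph{Adv. Math.}, 172:158--168, 2002.

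\bibitem{ludwig05}
Monika Ludwig.
\newblock Minkowski valuations.
\newblock \emph{Trans. Amer. Math. Soc.}, 357:4191--4213, 2005.

\bibitem{mcmullen77}
Peter McMullen.
\newblock Valuations and Euler-type relations on certain classes of convex polytopes.
\newblock \emph{Proc. London Math. Soc. (3)}, 35:113--135, 1977.

\bibitem{mcmullen80}
Peter McMullen.
\newblock Continuous translation-invariant valuations on the space of compact convex sets.
\newblock \emph{Arch. Math. (Basel)}, 34:377--384, 1980.

\bibitem{PS}
Lukas Parapatits and Franz E. Schuster.
\newblock The Steiner formula for Minkowski valuations.
\newblock \emph{Adv. Math.}, 230:978--994, 2012.

\bibitem{RS}
Claude A. Rogers and Geoffrey C. Shephard.
\newblock The difference body of a convex body.
\newblock \emph{Arch. Math.}, 8:220--233, 1957.

\bibitem{schneider74}
Rolf Schneider.
\newblock Additive Transformationen konvexer K\"orper.
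\newblock \emph{Geom. Dedicata}, 3:221--228, 1974.

\bibitem{schneider96}
Rolf Schneider.
\newblock Simple valuations on convex bodies.
\newblock \emph{Mathematika}, 43:32--39, 1996.

\bibitem{book}
Rolf Schneider.
\newblock \emph{Convex bodies: the Brunn-Minkowski theory}, second expanded edition.
\newblock Cambridge University Press, Cambridge, 2014.

\bibitem{SS}
Rolf Schneider and Franz E. Schuster.
\newblock Rotation equivariant Minkowski valuations.
\newblock \emph{Int. Math. Res. Not.}, Art. ID 72894, 20 pp., 2006.

\bibitem{shiffman}
Bernard Shiffman.
\newblock Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball.
\newblock \emph{Enseign. Math. (2)}, 41:201--215, 1995.

\end{thebibliography}
\end{document}
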